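\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\bx}{\boxtimes}
\newcommand{\pp}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Jordan algebras of finite and tame unital representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all finite-dimensional unital Jordan algebras over an algebraically closed field of characteristic zero which have finitely many indecomposable unital bimodules. We also classify those of tame type, provided that the algebra has no one-dimensional quotient, or is indecomposable with at least five simple components. The radical is arbitrary. This extends a theorem of Kashuba and Serganova on algebras whose semisimple part is of Clifford type.
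\end{abstract}
\maketitle

\section{Introduction}

The Tits--Kantor--Koecher construction embeds a unital Jordan algebra $J$ in a graded Lie algebra $Lie(J)$, and so makes weights and tensor products available for the study of $J$-modules. We use it to determine the representation type of $J$. Throughout, the field $\kk$ is algebraically closed of characteristic zero, and algebras and modules are finite-dimensional.

The unit of $J$ acts on an indecomposable bimodule by $0$, $\frac12$ or $1$. Modules of the second kind are called special and those of the third kind unital. The unital modules are the modules over an associative algebra, so their category is of finite, tame or wild type. We attribute this type to $J$, and we count finite type as tame.

Jacobson proved that both categories are semisimple when $J$ is semisimple \cite{Jac}. Special modules over algebras with $\rad^2J=0$ were studied by Kashuba, Ovsienko and Shestakov \cite{KOS} when the simple components are of matrix type, and by Kashuba and Serganova \cite{KS2} in general. For unital modules the closest earlier result is \cite[Theorem 9.1]{KS}. It lists the tame algebras all of whose simple components are Jordan algebras $J(E,q)$ of a bilinear form with $\dim E\ge4$. All algebras in that list satisfy $\rad^2J=0$, and the indecomposable ones have at most two simple components.

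In this paper every kind of simple component is allowed. Theorem \ref{finite} classifies the algebras of finite type, with no hypothesis on $J$. Theorem \ref{tame} shows that every direct sum of algebras from two explicit lists is tame, and that these lists are complete apart from \emph{small} algebras. Here an algebra is called small if it is indecomposable and not simple, has $\kk$ as a quotient, and has at most four simple components. In particular we obtain all tame algebras without a one-dimensional quotient. We do not obtain the complete list of small tame algebras; see Remark \ref{smallrem}.

The lists consist of finitely many families, but the number of simple components of a tame indecomposable algebra is unbounded; compare the expectation stated in the introduction of \cite{KS2}. There are also tame algebras with $\rad^2J\ne0$. One of them has semisimple part of Clifford type, so the restriction on dimensions in \cite{KS} is essential.

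Section 2 recalls the framework of \cite{KS} and gives estimates for paths of length two. In Section 3 we find the possible quivers. Sections 4 and 5 treat the cases $\rad^2J=0$ and $\rad^2J\ne0$, and Section 6 contains the classification. The use of separated quivers and of projective-injective modules follows \cite{KS}, and the use of tensor products of special modules goes back to \cite{Jac}. The facts on quivers are in the Appendix.

\section{Short modules and their quivers}

\subsection{Notation}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be the universal central extension of $Lie(J)$, graded by the element $h$ of its distinguished $\sll_2$-subalgebra. Write $\g=\s\ltimes\rr$, where the Levi subalgebra $\s=\s_1\oplus\dots\oplus\s_n$ contains this $\sll_2$. The simple ideals $\s_i$ are called \emph{factors}; they correspond to the simple components of $J$. The radical $\rr$ is nilpotent. Let $\rr^k$ be its lower central series, and put $R^k=\rr^k/\rr^{k+1}$ and $R=R^1$. Since $\g$ is perfect and centrally closed, $R$ has no trivial summand and $(\Lambda^2R)^\s$ embeds in $R^2$. We have $\rad^2J=0$ exactly when $\rr^2$ is a trivial $\s$-module.

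A $\g$-module is \emph{short} if the eigenvalues of $h$ lie in $\{0,\pm1\}$, and \emph{half} if they lie in $\{\pm\frac12\}$. We take the following facts from \cite[Sections 3, 4, 9]{KS}.
\begin{itemize}
\item Half modules are equivalent to special $J$-modules. Their basic algebra $B(J)$ has a quiver $Q$ with $[R\otimes X:X']$ arrows $X\to X'$. If $\rr$ is abelian, then $\rad^2B(J)=0$ \cite[Lemma 4.8]{KS}.
\item The functor $N\mapsto N_1$ identifies the unital $J$-modules with the short modules modulo trivial ones. We therefore ignore trivial composition factors. Let $A(J)$ be the basic algebra of this category. Its projectives are the projective covers $P(L)$ of the nontrivial simple short modules $L$. We write $P^k(L)$ for the radical layers of $P(L)$ as a $\g$-module.
\item The quiver of $A(J)$ contains the quiver $Q_1$ with $[R\otimes L:L']$ arrows $L\to L'$.
\item $A(J'\oplus J'')=A(J')\times A(J'')\times (B(J')\otimes B(J''))$.
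\end{itemize}
We write $X/Y/Z$ for a module with radical layers $X,Y,Z$, and $\bar L$ for the top graded component of a simple module $L$.

Orthogonal idempotents of $J$ with sum $1$ define Peirce weights. The nonzero weights of a short module have the form $\frac12(\pm\varepsilon_p\pm\varepsilon_q)$, where $p=q$ is allowed. An element of $\g_0$ of weight $\frac12(\varepsilon_q-\varepsilon_p)\neq0$ is said to have \emph{source} $p$. It kills every vector of degree one whose weight does not involve $p$.

\subsection{Simple modules}
The factors and their simple modules are as follows; see \cite[Section 3]{KS2} and \cite[Section 5]{KS}.
\begin{itemize}
\item Types $\spp$ and $\so$: the algebras $\spp_{2m}$ ($m\ge2$) and $\so_{4m}$ ($m\ge3$), which come from Hermitian $m\times m$ matrices. The only simple half module is the standard module $V$. The nontrivial simple short modules are the nontrivial summands $S\subset S^2V$ and $\Lambda\subset\Lambda^2V$, together with one half-spin module $\Delta$ for $\so_{12}$.
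\item $\sll_2$, which comes from $\kk$. It has the modules $V$ and $S$.
\item Type $\sll$: the algebras $\sll_{2m}$ ($m\ge2$), which come from $M_m(\kk)^+$. The half modules are $V,V^*$ and the short ones are $S,\Lambda,S^*,\Lambda^*,\ad$. For $\sll_4$ we have $\Lambda=\Lambda^*$. We call $\sll_{2m}$ \emph{large} if $m\ge3$.
\item $\spin_m$ ($m\ge7$), our name for the orthogonal algebra coming from $J(E,q)$ with $\dim E=m-3$. The half modules are the spinor modules. The short ones are the exterior powers $\Lambda^i$ of the vector module $V$, the middle power splitting into $\Lambda^\pm$. We also write $\spin_5=\spp_4$ and $\spin_6=\sll_4$; their vector module is $\Lambda$.
\item $E_7$, which comes from the Albert algebra $\mathbb A$. It has no half modules, and the only nontrivial simple short module is $\ad$.
\end{itemize}
A nontrivial simple short $\s$-module is either \emph{internal}, that is, a module over one factor, or \emph{mixed}, that is, a product $X\bx Y$ of half modules over two factors. The algebra $J$ is indecomposable exactly when the mixed summands of $R$ connect all the factors.

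For simple half modules $X,Y$, the product $X\otimes Y$ is multiplicity free. Let $\pp{X,Y}$ be the set of its nontrivial constituents. The \emph{parity} of $L\in\pp{X,X}$ records whether $L$ lies in $S^2X$ or in $\Lambda^2X$. Let $s(X)$ and $a(X)$ be the numbers of constituents of each parity, and let $c(X)=|\pp{X,X^*}|$. Then
$$\begin{array}{c|cccccccc}
&\sll_2&\spp&\so,\ \spin_8&\sll&\spin_7&\spin_{10}&\spin_{12}&\spin_{14}\\ \hline
(s,a,c)&(1,0,1)&(1,1,2)&(1,1,2)&(1,1,1)&(1,2,3)&(2,1,2)&(2,1,3)&(2,2,3)\\
\text{form on }X&\text{sympl.}&\text{sympl.}&\text{orth.}&\text{none}&\text{orth.}&\text{none}&\text{sympl.}&\text{none}
\end{array}$$
For all other $\spin_m$ we have $c\ge4$ and $s+a\ge4$.

\subsection{Arrows}\label{arrows}
A mixed summand $X^*\bx X'$ of $R$ gives the arrows $X\to X'$ and $X'^*\to X^*$ of $Q$. For every $Y$, such an arrow gives an arrow of $Q_1$ from each element of $\pp{X,Y}$ to each element of $\pp{X',Y}$. The same holds for an arrow coming from an internal summand, if $Y$ belongs to another factor.

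The remaining arrows come from the short constituents of products of internal modules. Up to duality these are as follows.
\begin{itemize}
\item Types $\spp,\so$: each of $S\otimes S$, $S\otimes\Lambda$, $\Lambda\otimes\Lambda$ contains $S$ and $\Lambda$ once, except that $\Lambda\not\subset\Lambda\otimes\Lambda$ for $\spp_4$. For $\so_{12}$ also $\Delta\subset\Lambda\otimes\Delta$ and $\Lambda\subset\Delta\otimes\Delta$. For $\sll_2$, $S\subset S\otimes S$.
\item Type $\sll$: $\ad\otimes\ad$ contains $\ad$ twice; $\ad\otimes S$ and $\ad\otimes\Lambda$ contain $S$ and $\Lambda$; the product of $S$ or $\Lambda$ with $S^*$ or $\Lambda^*$ contains $\ad$. For $\sll_6$ also $\Lambda^*\subset\Lambda\otimes\Lambda$.
\end{itemize}
An arrow of $Q$ is \emph{ordinary} unless it comes from an internal summand of some $\spin_m$ with $m\ge7$, or from the vector module of $\spin_5$ or $\spin_6$.

\subsection{Paths of length two}
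Put $p(L,L'')=[P^2(L):L'']$, and let $p_0(L,L'')$ be the same number for the algebra $\s\ltimes R$ with abelian radical. Consider the span of the compositions
$$\varphi:R\otimes R\otimes L\to R\otimes L'\to L'',$$
where $L'$ is a simple short module, possibly trivial. Call $\varphi$ \emph{allowed} if $\varphi(x,y,v)-\varphi(y,x,v)$ depends only on $[x,y]\in R^2$ and $v$. By \cite[Lemma 4.6]{KS}, $p$ is the dimension of the space of allowed maps, and $p_0$ is the dimension of the space of maps symmetric in $x,y$. Hence
\begin{equation}\label{upper}
p_0(L,L'')\le p(L,L'')\le p_0(L,L'')+[R^2\otimes L:L''],\qquad p(L,L'')=p(L''^*,L^*).
\end{equation}
The PBW theorem gives $P(L)_1=U(\rr_0)\bar L$. So if $\rr_0$ is generated by $R_0$, then $A(J)$ is a quotient of $\kk Q_1$. This condition holds, by inspection of the bracket, for every algebra that we prove tame by means of $Q_1$.

A path $X\to Y\to Z$ in $Q$ is \emph{live} if there is a corresponding half module $X/Y/Z$. Equivalently, the commutator map $\Lambda^2R\to\Hom(X,Z)$ factors through $R^2$. Below, $x_i$ is the action of $x\in R$ on the $i$-th factor of a tensor product, and $\pr$ is the projection to $L''$.

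\begin{lem}\label{lower}
Suppose that the arrows below are ordinary.
\begin{enumerate}
\item Let $X\to X'$ and $Y\to Y'$ be arrows, and let $L\in\pp{X,Y}$ and $L''\in\pp{X',Y'}$. If the two arrows coincide, assume that $L$ and $L''$ have the same parity. Then $p_0(L,L'')\ge1$.
\item Let $X\to Y\to Z$ be live, and let $L\in\pp{X,W}$ and $L''\in\pp{Z,W}$. Then $p(L,L'')\ge1$. Moreover $p-p_0$ is at least the number of independent maps $R^2\otimes L\to L''$ obtained from such paths by acting on one tensor factor.
\item If $X\to Y\to Z$ is live, then $p(L,L'')\ge2$ for some $L\in\pp{X,Y}$ and $L''\in\pp{Y,Z}$.
\end{enumerate}
\end{lem}
\begin{proof}
The short module $(X/X')\otimes(Y/Y')$ gives the nonzero symmetric map $\pr(x_1y_2+x_2y_1)$. The module $(X/Y/Z)\otimes W$ gives the allowed map $\pr(x_1y_1)$. It is nonzero because the products $xy$ span $\Hom(X,Z)$, and its skew part is the action of $R^2$ on the first factor. For (3) use both maps, with $W=Y$.
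\end{proof}

\begin{lem}\label{test}
(1) If $p(L,L'')\ge2$ for some nontrivial $L,L''$, then $J$ is of infinite type.

(2) Let $I_0,I_1,I_2$ be sets of vertices of $Q_1$, regarded as disjoint. Let $\pi(L,L'')$ be the number of paths $L\to L'\to L''$ with $L'\in I_1$. Put
$$q(d)=\sum d_L^2-\sum_{L\to L'}d_Ld_{L'}+\sum_{L\in I_0,\,L''\in I_2}(\pi-p)(L,L'')\,d_Ld_{L''},$$
where the middle sum is over the arrows from $I_0$ to $I_1$ and from $I_1$ to $I_2$. If $q(d)<0$ for some real $d\ge0$, then $J$ is wild.
\end{lem}
\begin{proof}
(1) Automorphisms of $P(L)$ act on $P^2(L)$ by scalars. So the quotients of $P(L)/\rad^3P(L)$ by the different copies of $L''$ in $P^2(L)$ are pairwise non-isomorphic.

(2) The algebra $\g/\rr^3$ is graded, so it defines a graded quotient of $A(J)$. Place $I_k$ in degree $k$ of the associated $\Z$-covering. This gives a full subcategory whose Tits form is $q$. Now apply \ref{tits}.
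\end{proof}

We often use (2) in the following form. If $q(\delta)=0$, and $e$ is a basis vector whose product with $\delta$ under the bilinear form of $q$ is at most $-1$, then $q(2\delta+e)<0$. We then say that $e$ \emph{destabilizes} $\delta$.

\begin{lem}\label{compare}
Suppose that all factors are of type $\spp$, $\so$ or $\sll$, that $\rr^3=0$, and that $\rr_0$ is generated by $R_0$. Suppose that $B=B(J)$ is quadratic with ordinary arrows, and put $T=(B\otimes B)\rtimes\Z/2$. Assume that $Q_1$ is the quiver of $T$, possibly after omitting a block and splitting nodes (see \ref{red}), and that no $p(L,L'')$ exceeds the corresponding number for $T$. Then the resulting algebra is Morita equivalent to $T$.
\end{lem}
\begin{proof}
A $T$-module is a $\Z/2$-equivariant $B\otimes B$-module $N=\bigoplus N(X,Y)$. It gives the short module $(\bigoplus X\otimes Y\otimes N(X,Y))^{\Z/2}$, on which the arrows of $Q_1$ act as those of $T$. So the basic algebra of $T$ is a quotient of ours. The two algebras agree in degrees at most two, and $T$ is quadratic.
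\end{proof}

\section{Admissible quivers}

Let $D$ be the separated graph of $Q_1$. It has vertices $L^\circ$ and $L^\bullet$, and an edge joining $L^\circ$ to $L'^\bullet$ for each arrow $L\to L'$. Following \cite{KS}, call $J$ \emph{admissible} if every component of $D$ is a Dynkin or Euclidean graph. A tame algebra is admissible, and for an algebra of finite type all components are Dynkin.

Let $n\ge2$, and let $X_i$ be a simple half module over $\s_i$. We call $\s\ltimes R$ a \emph{cycle} if all factors are of type $\sll$ and $R=\bigoplus_{i\in\Z/n}X_i^*\bx X_{i+1}$. We call it a \emph{chain} if the inner factors $\s_2,\dots,\s_{n-1}$ are of type $\sll$ and
$$R=F_1\oplus\bigoplus_{i=1}^{n-1}X_i^*\bx X_{i+1}\oplus F_n .$$
Here $F_i$ is zero, or $\Delta$ (if $\s_i=\so_{12}$), or a \emph{cap}. A cap is an element $F_1\in\pp{X_1,X_1}$ or $F_n\in\pp{X_n^*,X_n^*}$ for a factor of type $\sll$.

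The pairs $(\s_1,F_1)$ and $(\s_n,F_n)$ are the \emph{ends}, and we omit $F_i$ when it is zero. An end is \emph{free} if it is of type $\sll$ with $F_i=0$. The \emph{regular} ends are the free ends and
$$\sll_2,\quad\spp,\quad\so,\quad\spin_8,\quad\spin_{10},\quad(\sll_{2m},S)\ (m\ge3),\quad(\sll_{2m},\Lambda)\ (m\ge4).$$

\begin{thm}\label{adm}
Let $J$ be indecomposable, admissible and not simple. Then either $n=3$ and two arrows of $Q$ start at the half module of a factor $\sll_2$, or $\s\ltimes R$ is, up to automorphism, one of the following admissible algebras.
\begin{enumerate}
\item[(S1)] $\sll_2\ltimes S$; $\spin_m\ltimes V$ $(m\ge5)$; $\sll_{2m}\ltimes S$ $(m\ge2)$; $\sll_{2m}\ltimes\Lambda$ $(m\ge3)$; $\so_{12}\ltimes\Delta$.
\item[(S2)] $\spin_8\ltimes\Lambda^\pm$; $\spp_{2m}\ltimes S$ $(m\ge2)$; $\spp_{2m}\ltimes\Lambda$, $\so_{4m}\ltimes S$, $\so_{4m}\ltimes\Lambda$, $\sll_{2m}\ltimes\ad$, $\sll_{2m}\ltimes(S\oplus S^*)$ $(m\ge3)$; $\sll_{2m}\ltimes(S\oplus\Lambda^*)$, $\sll_{2m}\ltimes(\Lambda\oplus\Lambda^*)$ $(m\ge4)$.
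\item[(S3)] $\sll_2\ltimes2S$; $\so_{12}\ltimes2\Delta$; $E_7\ltimes\ad$; $E_7\ltimes2\ad$.
\item[(C1)] A cycle with large factors.
\item[(C2)] A chain with large inner factors and two regular ends.
\item[(C3)] A chain with $n=2$, one end $\spin_7$, $\spin_{12}$ or $\spin_{14}$, and the other end free or $\sll_2$.
\item[(C4)] A chain with $n\le4$ and large inner factors, one end $(\so_{12},\Delta)$, and the other end free or $\sll_2$.
\item[(C5)] A chain with $n=2$, one end $(\sll_6,\Lambda)$, and the other end free or $\spin_{10}$.
\item[(C6)] A chain with $n=3$, inner factor $\sll_4$, and each end free or $\spin_{10}$.
\item[(C7)] Three factors of type $\sll$, with $R=X_2^*\bx X_1\oplus X_2^*\bx X_3$.
\end{enumerate}
The graph $D$ is a union of Dynkin graphs exactly for (S1), for $E_7\ltimes\ad$, and for the chains in (C2) and (C4) whose ends are
\begin{enumerate}
\item[(a)] free and regular;
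\item[(b)] $\sll_2$ and $\spin_{10}$;
\item[(c)] free and $(\so_{12},\Delta)$, with $n\le3$;
\item[(d)] $\sll_2$ and one of $\sll_2$, $\spp$, $\so$, $\spin_8$, $(\so_{12},\Delta)$, with $n=2$.
\end{enumerate}
\end{thm}

\begin{proof}
We use throughout that a Euclidean subgraph of $D$ must be a whole component.

\emph{Step 1: one factor.} For $\spin_m$ with $m\ge7$ this is \cite[Theorem 6.1]{KS}. The other cases are read off from \ref{arrows}. For types $\spp$ and $\so$, a summand $S$ or $\Lambda$ gives a $4$-cycle on $S^\circ,\Lambda^\circ,S^\bullet,\Lambda^\bullet$ (a path, for $\Lambda$ over $\spp_4$), and then there can be no further summand. For type $\sll$, the summand $\ad$ gives two $4$-cycles and a double edge; the two cycles meet in the case of $\sll_4$. Each of the summands $S,\Lambda$ joins $\ad^\circ$ to both $S^\bullet$ and $\Lambda^\bullet$. So at most one of $S,\Lambda$ and at most one of $S^*,\Lambda^*$ occurs. Two such summands give $\tilde D_4$, with additional edges for $\sll_4$ and for a summand $\Lambda$ or $\Lambda^*$ over $\sll_6$.

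From now on $n\ge2$, so no factor is $E_7$.

\emph{Step 2: internal summands.} Let $R^a\neq0$ be the internal part of $R$ over $\s_a$, and let $X\to X'$ be a mixed arrow with $X$ over $\s_a$. If $Y$ is over $\s_a$ and $L\in\pp{X,Y}$, then $L^\circ$ is joined to $(X'\bx Y)^\bullet$. So $L^\circ$ cannot lie in a Euclidean component of the graph of $\s_a\ltimes R^a$. This excludes (S2) and (S3).

For $\spin_m\ltimes V$ choose $Y$ so that $\pp{X,Y}$ contains $\Lambda^1$ and $\Lambda^3$; here $\Lambda^3$ means $\Lambda^2$ if $m=5$ and one of $\Lambda^\pm$ if $m=6$. Both are joined to $\Lambda^2$ and to $X'\bx Y$, and this $4$-cycle is not a component.

For $\sll_2\ltimes S$, the vertices $(X\bx X'^*)^\circ$ and $(X\bx X')^\bullet$ have valence at least three and are connected through $S^\bullet$ and $S^\circ$. This gives a Euclidean subgraph, and $\pp{X',X'}^\bullet$ is attached to it by a further edge.

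If $R^a$ is $S$ or $\Lambda$ for type $\sll$ and $X=V^*$, then $S^*,\Lambda^*$ and $\ad,V^*\bx X'$ form a $4$-cycle, with the additional edge from $(V^*\bx X'^*)^\circ$ to $\ad^\bullet$.

So only $\Delta$ and caps remain.

\emph{Step 3: branching.} Suppose there are two mixed arrows $X\to U$ and $X\to W$.

First let $X$ not belong to $\sll_2$. Two elements of $\pp{X,X}$ are joined to both $X\bx U$ and $X\bx W$, and this subgraph must be a component. Hence $U\ne W$, $|\pp{X,X}|=2$, no arrow enters $X$, no third arrow leaves $X$, and only one arrow enters each of $U,W$. In particular $X\neq X^*$, so $X$ is of type $\sll$.

Now consider $(X\bx U)^\circ$ and $(X\bx W)^\circ$. If $U,W$ belong to one factor, these vertices have the common neighbours $\pp{U,W}$ and $\pp{X,X^*}$, and further neighbours, which is impossible. Otherwise both have valence at least three and are joined through $U\bx W$, so they lie in a Euclidean component. If $U=U^*$, then $(X\bx U)^\circ$ has the neighbour $\pp{X,X^*}^\bullet$, which is also joined to $(X\bx W^*)^\circ$; this is impossible. So $U\ne U^*$, $|\pp{U,U}|=2$, and no arrow leaves $U$. The same holds for $W$. This is (C7).

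Next let $X$ belong to $\sll_2$. The vertex $(X\bx U^*)^\circ$ is joined to $S$, $\pp{U,U^*}$ and $\pp{W,U^*}$, and symmetrically for $(X\bx W^*)^\circ$. If $U,W$ belong to one factor, this is not admissible. Otherwise we get a component $\tilde D_6$. Since its leaves have no other neighbours, the factors of $X,U,W$ meet no other summand of $R$, and $n=3$.

Finally, suppose mixed arrows leave both spinor modules of $\spin_{2m}$, $m\ge4$, say $\Gamma^+\to U$ and $\Gamma^-\to W$. Two elements of $\pp{\Gamma^+,\Gamma^-}$ are joined to $U\bx\Gamma^-$ and $W\bx\Gamma^+$. This $4$-cycle is not a component, because some arrow enters $\Gamma^-$.

So in all remaining cases $\s\ltimes R$ is a chain or a cycle. Each $X$ has at most one successor $X'$ and at most one predecessor.

\emph{Step 4: chains and cycles.} Let $D_0$ be the graph on the unordered pairs $\{X,Y\}^\circ,\{X,Y\}^\bullet$ in which $\{X,Y\}^\circ$ is joined to $\{X',Y\}^\bullet$. Its components are paths and cycles. We obtain $D$ by replacing each $\{X,Y\}$ with the elements of $\pp{X,Y}$. There are three corrections: the edges at $\Delta$, the edge $\Lambda\to\Lambda^*$ for a cap $\Lambda$ of $\sll_6$, and the identification $\Lambda=\Lambda^*$ for an inner or capped $\sll_4$.

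A pair with $|\pp{X,Y}|\ge2$ has valence at most one in $D_0$, and no two such pairs are adjacent. So each one becomes a \emph{fork} at the end of a path. Hence (C1) and (C2) are admissible as long as forks have two prongs.

The \emph{main path} consists of the vertices $\{X_i,X_i^*\}^\bullet$ and $\{X_i,X_{i+1}^*\}^\circ$. At an uncapped end it terminates in $c(X_i)$ prongs. At a cap it continues by one step to a fork. The \emph{opposite path} consists of the vertices $\{X_i,X_i^*\}^\circ$ and $\{X_i^*,X_{i+1}\}^\bullet$, and has the same shape. The vertex $\{X_1,X_2^*\}^\circ$ has valence $c(X_1)+c(X_2)$. So $c(X_1)\le3$, and equality forces (C3). Forks with three or four prongs outside these two paths occur only for $\spin_{10},\spin_{12},\spin_{14}$, and they lie in components $D_4$ or $\tilde D_4$.

It remains to examine the three corrections.
\begin{itemize}
\item At an end $(\so_{12},\Delta)$, one prong of the main path acquires a second vertex. So the rest of the path must be a line without a fork, and its number of vertices, $2n-3$, must be at most $5$. This is (C4).
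\item At an end $(\sll_6,\Lambda)$, the new edge joins the forks $\{X_1,X_1\}^\circ$ and $\{X_1^*,X_1^*\}^\bullet$. This produces $\tilde D_7$, which is a component exactly when $X_2$ has no successor. This is (C5).
\item If $X$ belongs to $\sll_4$ and $U\to X\to W$, the identification joins $\{U,X\}^\circ$ and $\{W^*,X^*\}^\circ$ through $\Lambda^\bullet$. This produces $\tilde D_6$, which is a component exactly when $U$ has no predecessor and $W$ has no successor. This is (C6).
\end{itemize}
The graph of (C7) is seen directly to be admissible.

\emph{Step 5: Dynkin graphs.} The cases (C1), (C3), (C5), (C6), (C7), and the branching at $\sll_2$, all contain Euclidean subgraphs. Consider (C2) and (C4).

Suppose $Q$ has an oriented cycle. Then a component of $D_0$ starting at a diagonal pair $\{X,X\}$ ends at another diagonal pair. The diagonal pairs of $\sll_2$ lie on the main and opposite paths. A factor of type $\sll$ has a diagonal pair outside these paths, and therefore gives a component with two forks. So $n=2$ and both $X_i$ are self-dual, which leads to (d).

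Suppose $Q$ has no oriented cycle. Then each component of $D_0$ contains at most one diagonal pair. So only the main and opposite paths can fail to be Dynkin, which leads to (a), (b) and (c).
\end{proof}

\section{Relations in the case of abelian radical}

\textbf{List A} consists of the Jordan algebras for which $Lie(J)=\s\ltimes R$ is one of (S1), (S2), (C1)--(C7), with two exceptions. We omit (C4) with an end $\sll_2$, and we omit the chains with $n=2$ in which one end is $\sll_2$ and the other $X_i$ is orthogonal. The omitted algebras are small. The goal of this section is to prove that the algebras of List A are tame.

Let $X^\dagger$ be the sum of the heads of the arrows leaving $X$.

\begin{lem}\label{abel}
Suppose that $\rr$ is abelian.
\begin{enumerate}
\item If $L=X\bx Y$ is mixed, then $P^2(L)$ is a quotient of $X^\dagger\otimes Y^\dagger$ and $P^3(L)=0$.
\item Let $L$ be internal over $\s_a$, and let $P_a(L)$ be its projective cover over $\s_a\ltimes R^a$. Then $P^3(L)=P_a^3(L)$, and $P^2(L)$ is a quotient of the sum of
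\begin{itemize}
\item $P_a^2(L)$;
\item the ends of the paths from $L$ consisting of a mixed arrow followed by an arrow from $R^a$;
\item $X'\otimes Y'$, for each pair of distinct mixed arrows $X\to X'$, $Y\to Y'$ with $L\in\pp{X,Y}$;
\item $S^2X'$ or $\Lambda^2X'$, for each mixed arrow $X\to X'$ with $L\subset S^2X$ or $L\subset\Lambda^2X$ respectively.
\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
We have $P(L)_1=S(R_0)\bar L$. Use the Peirce weights of the units of the simple components. Let $N^a\subset R_0$ be spanned by $R^a_0$ and by the elements with source $a$. Then $N^a$ kills every vector $v$ of degree one whose weight does not involve $a$. Indeed, for $R^a_0=[(\s_a)_1,R^a_{-1}]$ this holds because both terms of the bracket kill $v$.

(1) Let $X,Y$ be over $\s_a,\s_b$. Only $N^a$ and $N^b$ act on $\bar L$. A product of two elements of $N^a$ kills $\bar L$. If one of them is mixed, we see this by applying it first; if both are internal, we use \cite[Lemma 4.8]{KS}. The same holds for $N^b$. So $P^3(L)=0$ and $P^2(L)_1=N^aN^b\bar L$. The action of $N^a$ on $\bar L$ factors through $N^a\otimes\bar X\to\bar X^\dagger$, and similarly for $N^b$. The two actions commute, so their product factors through $\bar X^\dagger\otimes\bar Y^\dagger$.

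(2) Only $N^a$ acts on $\bar L$. Apply the mixed elements of a monomial first. By the argument in (1), a nonzero monomial containing a mixed element has length at most two. If it contains two mixed elements, from $X^*\bx X'$ and $Y^*\bx Y'$, then its value has a weight not involving $a$. So it lies in constituents on which $\s_a$ acts trivially, and the action factors through the invariant form on $X^*\otimes Y^*\otimes L$. This form exists only if $L\in\pp{X,Y}$, and is then unique. When the two summands coincide, commutativity gives the condition on parity.
\end{proof}

In List A the algebra $\g$ differs from $Lie(J)$ only if $\Lambda^2R$ has invariants. This happens for cycles with $n=2$, for $R=S\oplus S^*$ and $R=\Lambda\oplus\Lambda^*$, for chains with $n=2$ having one symplectic and one orthogonal $X_i$, and when $\Delta\subset R$. In each case the centre is spanned by one element $z$.

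\begin{lem}\label{centre}
The element $z$ kills all half modules. It kills $P(L)$ unless $L$ is $\Delta$ or the vector module of $\spp_4$ or $\spin_8$.
\end{lem}
\begin{proof}
Use the Peirce weights of primitive idempotents. Let $v\in\bar L$ have weight $\frac12(\varepsilon_p+\varepsilon_q)$, or weight $\frac12\varepsilon_p$ in the case of a half module. Suppose $z=[x,y]$, where $x,y\in R$ have the weights $\pm\frac12(\varepsilon_r+\varepsilon_t)$ and $r,t\notin\{p,q\}$. Then $xv=yv=0$, so $z$ kills $v$ and the module it generates.

For a mixed summand we may take any $r$ in one of its factors and any $t$ in the other. For $S\oplus S^*$ we may take any $r=t$, and for $\Lambda\oplus\Lambda^*$ and $\Delta$ any $r\neq t$ in the factor. Every factor involved has at least two primitive idempotents, and the modules $\Lambda^i$, $i\ge2$, of a spin factor have the weight $\varepsilon_p$. So a suitable choice exists outside the listed cases.
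\end{proof}

In particular $\rad^2B(J)=0$ throughout List A. For the two vector modules, $zP(L)$ is zero or a copy of $L$, and it is killed by $\rr$. Indeed $\rr zL=z\rr L$, and $z$ kills the mixed modules.

\begin{prop}\label{one}
The algebras (S1) are of finite type and the algebras (S2) are tame.
\end{prop}
\begin{proof}
For $\spin_m$ with $m\ge7$ see \cite[Theorem 7.11]{KS} and its proof. The relations for $\spin_m\ltimes V$ are derived in \cite[Proposition 7.1]{KS} from the identities for exterior multiplication and contraction, and this derivation is valid for $m=5,6$ as well. For $\sll_2\ltimes S$ the quiver is a single loop.

\emph{The algebra $\so_{12}\ltimes\Delta$.} The arrows are $\Delta\rightleftarrows\Lambda$. The path $\Lambda\to\Delta\to\Lambda$ is $\varphi(x,y,v)=\mu(x,vy)$, where $\mu:S^2\Delta\to\Lambda$. Take $v$ of weight $e_1+e_2$, $y$ of weight $\frac12(+++++-)$, and $x$ of weight $\frac12(-----+)$. Then $\varphi(x,y,v)=0\ne\varphi(y,x,v)$. Since $z$ kills $\Lambda$, this path is zero. The algebra is a Nakayama algebra, so it is of finite type.

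For the other algebras we compute in degree one. A map $P^2(L)\to L''$ is determined by its restriction to $R_0\otimes R_0\otimes\bar L$, on which paths through the trivial module vanish. Regard $\bar L$ as a subspace of $\bar X\otimes\bar Y$ and the elements of $R_0$ as matrices. Then an arrow acts on one tensor factor and projects. So a combination of paths is a combination of the maps $\pr(x_iy_jv)$.

\emph{The algebras $\sll_{2m}\ltimes S$ and $\sll_{2m}\ltimes\Lambda$.} The paths $S^*\to\ad\to\Lambda$ and $\Lambda^*\to\ad\to S$ are skew in $x,y$, hence zero. For $\sll_4\ltimes S$ there is also the path $\ad\to\Lambda\to\ad$. It is not symmetric, hence zero: take $x=e_1^2$, $y=e_2^2$ and the matrix unit $v:e_2\mapsto e_3$. For $\sll_6\ltimes\Lambda$ there are also the path $\Lambda\to\Lambda^*\to\ad$ and its dual. They are zero too: take $x=e_4\wedge e_5$, $y=e_1\wedge e_2$, $v=e_1\wedge e_3$. So the only projectives of length three are $S^*/\ad/S$ and $\Lambda^*/\ad/\Lambda$. They are self-dual, hence injective. Since $D$ is Dynkin, \ref{red} gives finite type.

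\emph{The remaining algebras (S2).} Let $m\ge3$. Take $v$, $x$, $y$ of the weights $\frac12(\varepsilon_1+\varepsilon_2)$, $\frac12(\varepsilon_3-\varepsilon_1)$, $\frac12(\varepsilon_1-\varepsilon_3)$. Then $yv=0$, while $\pr(y_ix_iv)$ can be made nonzero. So a symmetric map contains no terms $x_iy_i$, and it is a multiple of $\pr(x_1y_2+x_2y_1)$.

For $\spp_4\ltimes S$ and $L=S$ the same conclusion follows with $v=e_1\otimes e_1$, $x=E_{21}$, $y=E_{22}$. Duality gives $p(\Lambda,S)=0$. Also $p(\Lambda,\Lambda)\le1$, because the square of the loop at $\Lambda$ is the non-symmetric map $x(yv)$.

Thus Lemma \ref{compare} applies. For $\so_{12}$ the vertex $\Delta$ is a separate block with at most one loop. The algebra $B(J)$ is a product of Nakayama algebras with $\rad^2=0$, so $T$ is tame by Proposition \ref{tensor}.
\end{proof}

\begin{prop}\label{many}
The algebras of List A with $n\ge2$ are tame. They are of finite type if $D$ is a union of Dynkin graphs.
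\end{prop}
\begin{proof}
For (C7), Lemma \ref{abel} verifies the hypotheses of Lemma \ref{compare} and shows that the vertex $\Lambda$ of any factor $\sll_4$ is a node. Here $B(J)$ is a product of two path algebras of type $A_3$, so Proposition \ref{tensor} applies.

Now consider a chain or a cycle. Lemmas \ref{abel} and \ref{centre} and the preceding proof bound all projectives and show that $\rad^3A(J)=0$. Three kinds of projectives are injective.
\begin{itemize}
\item Let $X\ne Y$ both have successors. Then $\pp{X,Y}$ is a single module $L$. The module $(X/X')\otimes(Y/Y')$ is generated by $L$ and attains the bound for $P(L)$, so it equals $P(L)$. Its dual has the same form, so $P(L)$ is injective.
\item The module $P(\Delta)$ is uniserial. If it has length three, then it is $\Delta/\Lambda/\Delta$ and is injective.
\item Any other $L$ with $P^2(L)\neq0$ lies in some $\pp{X,X}$, and $P^2(L)$ consists of elements of $\pp{X',X'}$ of the same parity. The only correction is a possible extra copy of $L$ for the two vector modules of Lemma \ref{centre}. If $P(L)$ is uniserial with socle $L''$, and $P(L''^*)$ is uniserial too, then $P(L)$ is injective.
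\end{itemize}
Factor out the socles of all these injective projectives. Every remaining nonzero path of length two passes through a mixed vertex; we call such a vertex a \emph{hub}. All other vertices are nodes. After splitting them we obtain the graph $D$ with $c^\circ$ and $c^\bullet$ identified for each hub $c$. Components without hubs are Dynkin or Euclidean quivers. Hubs occur in three situations.

(i) \emph{Outside (C4)--(C6).} Here a hub has the form $X\bx X'$, where $X$ or $X'$ belongs to $\spin_7$, $\spin_{10}$, $\spin_{12}$ or $\spin_{14}$; or else $n=2$ and $z$ acts on one of the two vector modules. By Step 4 of Theorem \ref{adm}, the component of the hub is a star with at most four incoming and four outgoing leaves. Since $s(X),a(X)\le2$, each leaf lies on at most two nonzero paths of length two. By Lemma \ref{star} the star is tame.

If $D$ is Dynkin, then the hub joins $\spin_{10}$ to a factor $\sll_2$ or of type $\sll$. It has at most three leaves on each side, and each leaf belonging to the symmetric or exterior square of the spinor module lies on at most one nonzero path. So the star is of finite type, again by Lemma \ref{star}.

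(ii) \emph{The case (C4).} Let $\s_1=\so_{12}$. The hubs are $c=X_1\bx X_2$ and its dual. The component of $c$ is a star with linear arms. The incoming arms are $S$; the pair $\Lambda,\Delta$; and the remaining $2n-3$ vertices of the opposite path. The outgoing arms are $S^2X_2$, $\Lambda^2X_2$ and a line. The only nonzero path through $c$ is $\Lambda\to c\to\Lambda^2X_2$.

So the poset of \ref{stars} consists of $(1,2,2n-3)$ lying below $(1,1,l)$, except that the chain of length two is incomparable with one point of the upper part. Every antichain of size three lies in one of the two parts. Hence so does every subposet from the lists of Kleiner and Nazarova. The type is therefore finite for $n\le3$ and tame for $n=4$.

(iii) \emph{The cases (C5) and (C6).} The component is a tree containing $\tilde D_7$ or $\tilde D_6$, whose two branch vertices are the hubs. They are connected by a line with two vertices or one. On one side of each hub lie the adjacent vertex of the line and two leaves. On the other side lie at most two leaves composing only with the arrow of the line, and at most two leaves composing only with the first two leaves.

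Denote the total dimensions of these four groups by $t,t',u,u'$, and the dimension at the hub by $c$. The line contributes at least $\frac12t^2$ for each hub to the Tits form. So the Tits form is bounded below by the sum, over the two hubs, of
$$c^2-c(t+t'+u+u')+\tfrac12(t^2+t'^2+u^2+u'^2)+ut'+u't
=\bigl(c-\tfrac12(t+t'+u+u')\bigr)^2+\tfrac14(t-t'-u+u')^2 .$$
By \ref{tits} the component is tame.
\end{proof}

\section{Algebras with $\rad^2J\neq0$}

\textbf{List B} consists of the following algebras. In (B2)--(B4), $Lie(J)$ is a chain extended by the indicated quotient $\tau$ of $\Lambda^2R$, which is central in the radical.
\begin{enumerate}
\item[(B1)] $\mathbb A\otimes C$, where $C$ is a local quotient of $\kk[x,y]/(xy)$.
\item[(B2)] $n=3$ or $4$, both ends are free, the inner factors are large, and $\tau=X_1^*\bx X_3$.
\item[(B3)] $n=2$, the first end is $\spp$, $\so$, $\spin_8$ or $(\so_{12},\Delta)$, and the second end is free. Here $\tau=S^2X_2$ if $X_1$ is symplectic, and $\tau=\Lambda^2X_2$ if $X_1$ is orthogonal.
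\item[(B4)] $n=2$, the ends are $\spp$ and $\spin_{10}$, and $\tau$ is one of the two simple summands of $S^2X_2$.
\end{enumerate}
For convenience, (B1) includes the algebras with $\rad^2C=0$.

If $J$ is indecomposable with a factor $E_7$, then $n=1$. By Jacobson's factorization theorem \cite{Jac2}, $J=\mathbb A\otimes C$ with $C$ local, commutative and associative. Applying the same theorem to split null extensions shows that unital $J$-modules are equivalent to $C$-modules. By \cite{Dr}, $C$ is tame exactly when it is a quotient of $\kk[x,y]/(xy)$. It is of finite type exactly when $C=\kk[x]/(x^j)$.

\begin{prop}\label{wild}
Let $J$ be indecomposable and tame, and neither simple nor small. Then $J$ belongs to List A or List B.
\end{prop}
\begin{proof}
We may exclude $E_7$ and apply Theorem \ref{adm}. All the wildness statements below use Lemmas \ref{lower} and \ref{test}.

\emph{The case $R=\Delta\otimes\kk^2$.} Each linear form $\lambda$ on $\kk^2$ maps $\g$ to the subalgebra $\so_{12}\ltimes(\Delta\oplus\kk)$ of $E_7$. The centre $S^2\kk^2$ then maps one copy of $\Delta$ in $E_7$ to the other through $\lambda^2$. So $p(\Delta,\Delta)\ge3$. For the layers $\Delta,\Lambda,\Delta$ we have $\pi=4$ and $q(2,3,2)\le-3$, so $J$ is wild.

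\emph{The case of trivial $R^2$.} In $\operatorname{gr}\rr$ the Jacobi identity gives
\begin{equation}\label{jacobi}
[[x,y],w]=0\quad\text{whenever}\quad[x,w]=[y,w]=0 .
\end{equation}
If $R^2$ is trivial, it is at most one-dimensional, and for every $w$ it is spanned by such a bracket $[x,y]$. So $\rr^3=0$ and $J$ is in List A.

From now on $R^2$ has a nontrivial summand.

\emph{Spin factors, $n=1$.} For $\spin_m\ltimes V$ the bracket $\Lambda^2V\to R^2$ is injective, so all maps $\varphi$ are allowed and $p\ge\pi$. Three layers of $Q_1$ properly contain a $\tilde D_4$ centred at $\Lambda^2$, so $J$ is wild. For $\spin_8\ltimes\Lambda^\pm$ see \cite[Section 8]{KS}.

In the other cases the nontrivial short constituents of $\Lambda^2R$ are pairwise non-isomorphic, and they arise from the paths of length two in $Q$. A path and its dual contribute just one such constituent, with one exception: $\Gamma^-\to Y\to\Gamma^+$, where $\Gamma^\pm$ belong to $\spin_{10}$ and $Y$ is symplectic, contributes the two summands of $S^2\Gamma^+$. (The similar cases in (C3) are small.) Since $(\Lambda^2R)^\s$ survives in $R^2$, either $R^2$ is as in (B4), or some path $X\to Y\to Z$ is live. We go through the possible positions of $Y$.

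\emph{A loop, $n=1$.} Take $I_0=I_1=\{S,\Lambda\}$ and $I_2=\{S\}$. Since $p(S,S)\ge2$ and $p(\Lambda,S)\ge1$, the vertex of $I_2$ destabilizes the null root of the $4$-cycle.

\emph{Two summands, $n=1$.} Take $I_0=I_2=\{\ad\}$ and $I_1=\{S,\Lambda,S^*,\Lambda^*\}$. The summand $\ad\subset R^2$ acts on the two tensor factors independently, so $p(\ad,\ad)\ge3$. Hence $q(1,\dots,1)\le-1$.

\emph{A cycle.} Take the closed opposite path for $I_0\cup I_1$, and $I_2=\pp{Z,X^*}$. Two arrows enter $I_2$. We have $\pi-p\le1$ at $\pp{Y,Y^*}$, and $\pi-p\le0$ elsewhere. For $n=2$ the latter uses the two actions of $\ad\subset R^2$ on $\pp{X,X^*}$. So $I_2$ destabilizes the null root.

\emph{A capped end.} Up to duality $X=Y^*$. Take $I_0=\{\ad\}$, $I_1=\{S,\Lambda,Z\bx Y^*\}$ and $I_2=\{Z\bx Y\}$. Here $\pi=3$ and $p\ge2$, so $q(1,\dots,1)\le0$. Add an element of $\pp{Z,Z^*}$ to $I_0$. Its path to $Z\bx Y$ is nonzero, so it destabilizes this vector.

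In the next two cases we use arms of the opposite path. An arm with $k$ vertices, attached to a vertex of dimension $t$, can be weighted to contribute $-\frac{k}{2(k+1)}t^2$ to $q$. The same holds with $k=\infty$ for an arm ending in a fork.

\emph{An inner factor, $Y=X_i$.} Take the opposite path and $I_2=\{Z\bx X^*\}$. We obtain a square with top $\pp{Y,Y^*}$, bottom $Z\bx X^*$, and middle vertices $Y\bx X^*$ and $Z\bx Y^*$. The middle vertices carry arms of lengths $k=2i-3$ and $k'=2(n-i)-1$, a length being replaced by $\infty$ if the arm ends in a fork. We have $\pi-p\le1$ at the top and $\pi-p\le0$ on the arms. Give the middle vertices dimensions $t,t'$, and the top and bottom dimension $(t+t')/3$. Then
$$q\le\frac{k+2}{2(k+1)}\,t^2+\frac{k'+2}{2(k'+1)}\,t'^2-\frac{(t+t')^2}3 .$$
This is negative for some $t,t'>0$ when $\frac1{k+2}+\frac1{k'+2}<\frac12$. So there are no forks and $n\le4$. Since $J$ is not small, both ends are free.

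Suppose $n=4$ and both $X_1\to X_2\to X_3$ and $X_2\to X_3\to X_4$ are live. The vector $(1,\dots,1)$ on the layers
$$X_1\bx X_2;\qquad S^2X_2,\ \Lambda^2X_2,\ X_1\bx X_3;\qquad X_2\bx X_3$$
has $q\le0$, and it is destabilized by $X_1\bx X_4\in I_2$.

Suppose the inner factor is $\sll_4$. Place the component $\tilde D_6$ containing $(X_1\bx X_2)^\circ$ in $I_1\cup I_2$. The vertex $\Lambda^2X_1\in I_0$ has nonzero paths to $\Lambda^2X_2$ and $X_1\bx X_3$, so it destabilizes the null root.

What remains is the quotient $R^2$ of (B2).

\emph{A self-dual end, $Y=X_1$, $Z=X_2$.} Take the opposite path, and give $Y\bx Z$ dimension $1$. Its arm through $\pp{Z,Z^*}$ has $k=2n-3$, or $k=\infty$. Let $I_2$ consist of one element of each parity from $\pp{Z,Z}$. Then $\pi-p\le0$, except between an element of $\pp{Y,Y}$ and an element of $I_2$ of the opposite parity. Such a pair, with dimensions $\frac13$, contributes at most $-\frac13$.

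If $s(Y)=a(Y)=1$, then $q\le\frac13-\frac k{2(k+1)}$, which is negative for $k\ge3$. So $n=2$ and the other end is free, which is (B3). If $Y$ belongs to $\sll_2$, then $q\le\frac5{12}-\frac k{2(k+1)}$. This is negative, because $n\ge5$. If $Y$ belongs to $\spin_7$ or $\spin_{12}$, the opposite path is $\tilde D_4$. One element of $I_2$ has nonzero paths from three of its leaves, and so destabilizes the null root.

\emph{The vanishing of $R^3$.} It remains to see that $R^3=0$ when $R^2$ is as in (B2)--(B4). In (B2), the only short constituent of $R\otimes R^2$ comes from $w\in X_3^*\bx X_4$. Such $w$ commutes with $R$ in $\operatorname{gr}\rr$, so \eqref{jacobi} applies. In (B3) and (B4) the bracket on $X_1\bx X_2$ factors through the form on $X_1$, and $\dim X_1\ge4$. For a pure tensor $w$, the space $\tau$ is therefore spanned by brackets $[x,y]$ whose $X_1$-components are orthogonal to that of $w$. So \eqref{jacobi} applies again. It also applies to $\Delta$ and $z$, since $\Delta$ commutes with the mixed summand.
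\end{proof}

\begin{prop}\label{listB}
The algebras of List B are tame.
\end{prop}
\begin{proof}
The case (B1) was settled above.

\emph{The case (B2).} The algebra $B(J)$ is the product of an algebra and its opposite. That algebra is the path algebra of $1\to2\to3$ or the algebra $K$ of Proposition \ref{tensor}. By \eqref{upper}, Lemma \ref{abel} and \ref{arrows}, the numbers $p$ do not exceed those of $T$, and the vertex $\Lambda$ of an end $\sll_4$ is a node. So Lemma \ref{compare} and Proposition \ref{tensor} apply.

In (B3) and (B4) put $Y=X_1$, $Z=X_2$, $c=Y\bx Z^*$ and $c'=Y\bx Z$, and let $(\ ,\ )$ be the form on $Y$. Write $x_Y$ and $x_Z$ for the components of a pure tensor $x$. We claim that all paths of length two from $c'$ vanish. Such a map $\varphi(x,y,v)$ has the form $(y_Y,v_Y)\,x_Y\otimes\psi(x_Z,y_Z,v_Z)$. Choose $x_Y$ orthogonal to $y_Y$ and $v_Y$. Then $[x,y]=0$ and $\varphi(y,x,v)=0$, so an allowed $\varphi$ is zero.

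\emph{The case (B3).} Let $u,v\in\pp{Y,Y}$ be the skew and the symmetric constituent, and let $w$ be the module $\ad$ of the second factor. Let $s,l$ be the symmetric and exterior squares of $Z^*$, and $s',l'$ those of $Z$. If the second factor is $\sll_4$, then $l=l'$ is a node by the claim, and we split it. If $\Delta\subset R$, then $\Delta$ is a node as in Proposition \ref{one}, and we split it into $d$ and $d'$. The quiver is then contained in
$$\{s,l\}\to c\to\{u,v,w\}\to c'\to\{s',l'\},\qquad d\to u\to d'.$$
For $\spin_8$ there is one more nontrivial block. Its quiver is an acyclic $\tilde A_3$, so it is tame.

By \eqref{upper} and Lemma \ref{abel}, the paths
$$s\to c\to u,\quad l\to c\to v,\quad u\to c'\to s',\quad v\to c'\to l',\quad d\to u\to c',\quad c\to u\to d'$$
vanish, and $p(c,c')\le2$. On the modules $(Z^*/Y/Z)\otimes Y$ and $(Z^*/Y)\otimes(Y/Z)$, the three paths from $c$ to $c'$ take the values $(\alpha,\beta,0)$ and $(-\alpha,\beta,\gamma)$, with $\alpha\beta\gamma\ne0$. So they satisfy one relation, with three nonzero coefficients.

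The algebra defined by these seven relations is strongly simply connected. Denote dimensions by the names of the vertices and put $m=c+c'$. The Tits form is
$$(w-\tfrac m2)^2+F(u,s,s',d,d')+F(v,l,l',0,0),$$
where
$$F(u,s,s',d,d')=\tfrac12(u-\tfrac m2)^2+(s-d'+\tfrac{u-c}2)^2+(s'-d+\tfrac{u-c'}2)^2+2sd'+2s'd.$$
It is weakly nonnegative, so the algebra is tame by \ref{tits}.

\emph{The case (B4).} Here $Z=\Gamma^+$ and $S^2Z=\tau\oplus\kappa$, where $\{\tau,\kappa\}=\{\Lambda^1,\Lambda^+\}$, and $\Lambda^2Z=\Lambda^3$. The arrows are
$$\pp{Z^*,Z^*}\to c\to\{S,\Lambda,\Lambda^2,\Lambda^4\}\to c'\to\{\tau,\kappa,\Lambda^3\},$$
where $S,\Lambda\in\pp{Y,Y}$.

We first show that $\tau$ kills $c$. Let $\varphi$ be an allowed map from $c$ to $c'$. Take $x_Y,y_Y$ orthogonal to $v_Y$, with $(x_Y,y_Y)=1$. Then $\varphi(x,y,v)=\alpha\pp{y_Z,v_Z}\,v_Y\otimes x_Z$ for a constant $\alpha$. So the skew part of $\varphi$ is $\alpha$ times the faithful action of $S^2Z$ on $Z^*$. It must kill $\kappa$, so $\alpha=0$.

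Hence $P(c)$ is the same as for the abelian radical, and it is injective. After we factor out its socle, all vertices except $c$ and $c'$ are nodes. We are left with a star at $c'$ and its dual at $c$.

By \eqref{upper} and Lemma \ref{abel}, $S$ composes only with $\tau$ and $\kappa$, and $\Lambda$ only with $\Lambda^3$. Regard $\Lambda^2$ and $\Lambda^4$ as submodules of $\operatorname{End}Z=\kk\oplus\Lambda^2\oplus\Lambda^4$. The path from $L\in\{\Lambda^2,\Lambda^4\}$ to $L''$ is allowed exactly when $(1\otimes L)\kappa$ has zero projection to $L''$.

For $\xi\in\Lambda^2=\spin_{10}$, the symmetric and skew parts of $1\otimes\xi$ on $\kappa$ are $\frac12(\xi\otimes1+1\otimes\xi)$ and $\frac12(1\otimes\xi-\xi\otimes1)$. The first preserves $\kappa$ and is nonzero. The second cannot vanish for all $\xi$, for otherwise taking commutators would give $(1\otimes\xi)\kappa=0$. So $\Lambda^2$ composes only with $\tau$.

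Finally, $(1\otimes\operatorname{End}Z)\kappa=Z\otimes Z$, and neither $\kk$ nor $\Lambda^2$ produces a component in $\tau$. So $\Lambda^4$ does, and therefore $\Lambda^4$ does not compose with $\tau$. Thus each leaf lies on at most two nonzero paths, and Lemma \ref{star} applies.
\end{proof}

\section{Classification theorem: general case}

\begin{thm}\label{tame}
\begin{enumerate}
\item Every direct sum of simple Jordan algebras and algebras from Lists A and B is tame.
\item Every indecomposable direct summand of a tame unital Jordan algebra is simple, or small, or belongs to List A or List B.
\end{enumerate}
In particular, suppose that $J$ has no small direct summand, as is the case when $J$ has no one-dimensional quotient. Then $J$ is tame if and only if each of its indecomposable summands is simple or belongs to List A or List B.
\end{thm}
\begin{proof}
Part (2) is Proposition \ref{wild}. For (1), the summands are tame by Propositions \ref{one}, \ref{many} and \ref{listB}. It remains to consider the algebras $B(J')\otimes B(J'')$ for pairs of summands. The blocks of $B(J')$ are path algebras of type $A_3$ in the cases (C7), (B3), and (B2) with $n=3$. They are $K$ and $K^{op}$ in the case (B2) with $n=4$. All other blocks are Nakayama algebras with $\rad^2=0$. So Proposition \ref{tensor} finishes the proof.
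\end{proof}

\begin{thm}\label{finite}
A unital Jordan algebra is of finite type if and only if each of its indecomposable summands is simple or occurs below, and at most one summand is of the kind (F1).
\begin{enumerate}
\item[(F1)] $Lie(J)$ is $\sll_2\ltimes S$, or $\spin_m\ltimes V$ with $m\ge5$, or a chain with $n=2$ and ends $\sll_2$ and $\spp_{2m}$, $m\ge1$.
\item[(F2)] $J=\mathbb A\otimes\kk[x]/(x^j)$, or $Lie(J)$ is $\sll_{2m}\ltimes S$ $(m\ge2)$, $\sll_{2m}\ltimes\Lambda$ $(m\ge3)$ or $\so_{12}\ltimes\Delta$.
\item[(F3)] $Lie(J)$ is a chain with large inner factors, whose ends are free and regular; or $\sll_2$ and $\spin_{10}$; or free and $(\so_{12},\Delta)$ with $n\le3$.
\end{enumerate}
In particular, an algebra of finite type without Albert components satisfies $\rad^2J=0$.
\end{thm}
\begin{proof}
The listed algebras are of finite type by Propositions \ref{one} and \ref{many} and the discussion of $E_7$ in Section 5.

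Conversely, let $J$ be indecomposable, not simple, of finite type, and without a factor $E_7$. Then $D$ is Dynkin, so $\s\ltimes R$ is described by the last part of Theorem \ref{adm}. For $\spin_m\ltimes V$ we have seen that $R^2\neq0$ implies wildness. In the other cases no path of $Q$ is live, by Lemmas \ref{lower}(3) and \ref{test}(1). This excludes the case (d) with an orthogonal $X_2$. Indeed, there the commutator for the path $X_1\to X_2\to X_1$ factors through $(\Lambda^2R)^\s$, so this path is live.

As in the proof of Proposition \ref{wild}, the only remaining way for $R^2$ to have a nontrivial summand is the following: $n=2$, the ends are $\sll_2$ and $\spin_{10}$, and $R^2$ is one summand of $S^2X_2$. Put $c=X_1\bx X_2^*$ and $c'=X_1\bx X_2$. There are four independent maps $\varphi$ from $c$ to $c'$, passing through $S,\Lambda^2,\Lambda^4$ and $\kk$. Their skew parts lie in the three-dimensional space $\Hom_\s(\Lambda^2R\otimes c,c')$, in which one line is allowed. So $p(c,c')\ge2$, and $J$ is of infinite type.

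Hence $R^2$ is trivial, $\rr^3=0$ by \eqref{jacobi}, and $J$ is in the list.

For all listed algebras, $B(J)$ is a product of Nakayama algebras with $\rad^2=0$, and its quiver has an oriented cycle exactly in the case (F1). The statement on direct sums now follows from Proposition \ref{tensor}.
\end{proof}

\begin{rem}\label{smallrem}\rm
Small algebras cannot be dropped from Theorem \ref{tame}(2). For $J=\kk[x]/(x^3)$, the commuting operators $L_x$ and $L_{x^2}$ generate the action on a unital module, and they satisfy $L_x(3L_{x^2}-2L_x^2)=0$. So $J$ is tame, although it is in neither list. Moreover $J\oplus\kk[y]/(y^2)$ is wild, since $\kk[x,y]/(x^3,y^2)$ is wild. So the rule for direct sums fails as well. Theorem \ref{adm} gives the possible quivers of small tame algebras, but we have not determined which relations on them give tame type.
\end{rem}

\section{Appendix: Representations of quivers}

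\subsection{Reductions}\label{red}
Quotients of tame algebras are tame. An algebra with $\rad^2=0$ is tame, respectively of finite type, exactly when the components of its separated graph are Dynkin or Euclidean, respectively Dynkin. The socle of an indecomposable projective-injective module annihilates every other indecomposable module, so factoring it out preserves the type. A vertex is a \emph{node} if all paths of length two through it vanish. Splitting a node into a source and a sink preserves the type. Since $\operatorname{char}\kk\neq2$, a skew group algebra $C\rtimes\Z/2$ has the same type as $C$.

\subsection{Tits forms}\label{tits}
A finite full subcategory of a $\Z$-covering of a tame algebra is tame \cite{DS}. The Tits form of a tame algebra without oriented cycles is weakly nonnegative, that is, nonnegative on nonnegative vectors \cite{P}. For a strongly simply connected algebra, for instance a tree algebra, the following are equivalent \cite{BPS}: the algebra is tame; its Tits form is weakly nonnegative; it has no convex hypercritical subcategory. A hypercritical algebra has global dimension at most two, and its Tits form is not weakly nonnegative.

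\subsection{Stars}\label{stars}
Consider a star with linear arms, bound by zero relations of length two through the centre. An arm with $k$ vertices defines a chain of $k$ subspaces of the space at the centre. A zero relation places the chain of an incoming arm below the chain of an outgoing arm. Apart from the modules supported on one arm, the indecomposable modules correspond to the indecomposable representations of the resulting poset.

Write $(k_1,\dots,k_r)$ for a union of incomparable chains, and $N$ for the zigzag on four points. By the theorems of Kleiner and Nazarova (see \cite{Si}), a poset is of finite type exactly when it contains none of
$$(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4),$$
and it is tame exactly when it contains none of
$$(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad(N,5).$$

\begin{lem}\label{star}
Suppose a star has at most four incoming and at most four outgoing leaves, and that each leaf lies on at most two nonzero paths of length two. Then it is tame. It is of finite type if, in addition, there are at most three leaves on each side, and on one side each leaf lies on at most one nonzero path.
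\end{lem}
\begin{proof}
The poset has no chain of length three, and each point is incomparable with at most two points of the other side. An antichain meeting both sides therefore has at most four points. In a subposet $(1,1,1,2)$, the chain meets both sides. Two of the three single points lie on one side, and then the point of the chain on the opposite side is incomparable with both of them. So the third single point lies on that opposite side, and it is incomparable with three points of the first side, which is impossible. This proves tameness. The additional hypothesis excludes $(1,1,1,1)$ and $(2,2,2)$.
\end{proof}

\subsection{Tensor products}
Let $K$ be the algebra of the quiver $1\to2\to3\to4$ bound by the zero relation $2\to3\to4$. Tame tensor products were classified by Leszczy\'nski and Skowro\'nski \cite{L,LS}. We verify the cases that we need.

\begin{prop}\label{tensor}
Let each of $B,C$ be a connected Nakayama algebra with $\rad^2=0$, a path algebra of type $A_3$, or one of $K,K^{op}$. Then $B\otimes C$ is tame. If both are Nakayama algebras with $\rad^2=0$, then $B\otimes C$ is of finite type unless both quivers are oriented cycles, in which case it is of infinite type.
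\end{prop}
\begin{proof}
If both algebras are Nakayama with $\rad^2=0$, the projectives of Loewy length three are injective. The separated graph consists of paths, unless both quivers are cycles, in which case it consists of cycles. So \ref{red} applies. If exactly one of them is such an algebra, then $B\otimes C$ is of finite type by \cite[Theorems 2 and 3]{W}. A product of two path algebras of type $A_3$ is derived equivalent to a tubular algebra of type $(2,4,4)$ \cite{KLM}, so it is tame \cite{GK}.

The linearly oriented $A_3$ is a quotient of $K$. So, up to passing to opposite algebras, it remains to take $B=K$ or $B=\kk(a\leftarrow i\to b)$, and $C=K$ or $C=K^{op}$. Realize $K$ and $K^{op}$ as the parts $\{1,2,3,4\}$ and $\{0,1,2,3\}$ of the line $0\to1\to2\to3\to4$ with the zero relations $0\to1\to2$ and $2\to3\to4$.

These products are strongly simply connected. Indeed, in a convex subcategory, two direct successors of a vertex are either linked through commutative squares or separated by the removal of that vertex and its predecessors. So by \ref{tits} it suffices to prove that the Tits form is weakly nonnegative on each convex subcategory of global dimension at most two.

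Call a pair of vertices \emph{forbidden} if its convex hull contains the product of an arrow of one factor with a zero relation of the other. That product has global dimension three, so our subcategory contains no forbidden pair.

Assign a vector $r_u\in\mathbb R^8$ to each vertex $u$ by the following tables. The rows are the vertices of $B$, the columns are those of the line, and a string of signs stands for $\frac12\sum\pm e_j$.
$$\begin{array}{c|ccccc}
&0&1&2&3&4\\ \hline
1&e_2+e_3&({-}{-}{-}{+}{-}{+}{+}{+})&e_1+e_3&-e_3-e_4&e_3-e_8\\
2&-e_2-e_6&e_2+e_5&-e_1-e_2&e_1+e_4&-e_1-e_3\\
3&e_6-e_7&-e_5-e_6&e_2+e_6&({-}{-}{+}{-}{+}{-}{+}{+})&e_1+e_6\\
4&e_7-e_8&e_5-e_7&-e_2-e_5&e_2+e_4&-e_4-e_6
\end{array}$$
$$\begin{array}{c|ccccc}
&0&1&2&3&4\\ \hline
a&e_3-e_8&e_2-e_3&e_3-e_4&e_4-e_1&e_7-e_4\\
i&({-}{+}{-}{+}{-}{+}{-}{+})&({-}{-}{+}{-}{+}{-}{+}{+})&e_4-e_5&({+}{-}{-}{-}{+}{+}{+}{-})&({+}{+}{+}{+}{-}{-}{-}{-})\\
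b&e_1-e_6&e_6-e_7&e_5-e_6&e_8-e_5&e_5-e_2
\end{array}$$
All these vectors satisfy $(r_u,r_u)=2$. Let $u\ne v$ be a pair which is not forbidden and lies within the columns $1$--$4$ or within the columns $0$--$3$. The tables show that $(r_u,r_v)=-1$ if $u,v$ are joined by an arrow, that $(r_u,r_v)\le1$ if they are the ends of a commutativity or zero relation, and that $(r_u,r_v)\le0$ otherwise. Hence the Tits form satisfies
$$q(d)\ge\tfrac12\Bigl|\sum_u d_ur_u\Bigr|^2\ge0$$
for every $d\ge0$ whose support contains no forbidden pair.
\end{proof}

\end{document}
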